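\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Scattering below the traveling waves for NLS system]{Scattering below the traveling waves for the quadratic nonlinear Schr\"{o}dinger system in $\R^5$}
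\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\begin{align*}
\begin{cases}
i\partial_t u+\Delta u=v\overline{u},\\
i\partial_t v+\kappa\Delta v=u^2,
\end{cases}
\text{ on } I\times\R^5,
\end{align*}
for arbitrary $\kappa>0$ and without any symmetry assumption. Scattering is known in the potential well below the mass-energy of the standing ground state. We determine the optimal mass-energy threshold for every value of the momentum. Below this threshold, the sign of a transverse virial functional decides whether the solution scatters or is unbounded in $H^1$. The threshold is given by a formula in terms of traveling waves. It is strictly above the ground state level when the momentum is nonzero, and it grows quadratically with the momentum. We also show that it is the lowest level at which the boundary of the set of scattering data appears.
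\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

We study the Cauchy problem
\begin{align}
\label{NLS}
\tag{NLS}
\begin{cases}
i\partial_t u+\Delta u=v\overline{u}, & \text{on } I\times\R^5,\\
i\partial_t v+\kappa\Delta v=u^2, & \text{on } I\times\R^5,\\
(u,v)(0)=w_0\in\cH:=H^1(\R^5)\times H^1(\R^5),
\end{cases}
\end{align}
where $\kappa>0$. This system arises from a model of Raman amplification \cite{CCO}, and it is $\dot H^{1/2}$-critical. We write $w=(u,v)$. The flow preserves
\begin{align}
\tag{Mass} M(w)&:=\|u\|_2^2+\|v\|_2^2,\\
\tag{Energy} E(w)&:=\|\nabla u\|_2^2+\frac{\kappa}{2}\|\nabla v\|_2^2+\re\int_{\R^5}\overline{v}u^2\,dx,\\
\tag{Momentum} P(w)&:=\im\int_{\R^5}\Big(\overline{u}\nabla u+\frac12\overline{v}\nabla v\Big)dx.
\end{align}
Let $U_\kappa(t):=(e^{it\Delta},e^{i\kappa t\Delta})$. We say that a solution \emph{scatters} forward in time if it exists on $[0,\infty)$ and $U_\kappa(-t)w(t)$ converges in $\cH$ as $t\to\infty$. We say that it \emph{grows up} if it exists on $[0,\infty)$ and is unbounded in $\cH$ there. The same words are used for negative time.

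Hayashi, Ozawa, and Tanaka \cite{HOT} established the local theory in $\cH$ and constructed a ground state $(\phi,\psi)$. It is a real-valued solution of
\begin{align*}
-\phi+\Delta\phi=\phi\psi,\qquad -2\psi+\kappa\Delta\psi=\phi^2,
\end{align*}
and it minimizes $E+M$ among the nonzero elements of $\cH$ at which
\begin{align*}
K(w):=\|\nabla u\|_2^2+\frac{\kappa}{2}\|\nabla v\|_2^2+\frac54\re\int_{\R^5}\overline{v}u^2\,dx
\end{align*}
vanishes (see \cite[Section 2.2]{HIN}). We set
\begin{align*}
\Lambda_0:=\sqrt{M(\phi,\psi)E(\phi,\psi)}.
\end{align*}

Scattering has been studied under the condition
\begin{align}
\label{old}
M(w_0)E(w_0)<\Lambda_0^2,\qquad K(w_0)\geq0.
\end{align}
Hamano \cite{Ham} proved it in the mass-resonance case $\kappa=1/2$, together with blow-up or grow-up when $K(w_0)<0$; see also \cite{MX}. For $\kappa\neq1/2$, Hamano, Inui, and Nishimura \cite{HIN} proved scattering for radial data. Non-radial data with $\kappa$ close to $1/2$ were treated by Wang and Yang \cite{WY}; see also \cite{NP}. Recently, Inui and Nishimura \cite{IN} proved that \eqref{old} implies scattering for all $\kappa>0$ without symmetry. Blow-up results for $\kappa\neq1/2$ are available under radial symmetry \cite{IKN} and under cylindrical symmetry \cite{DF}.

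The condition \eqref{old} does not see the momentum. If $\kappa=1/2$, Galilean invariance allows one to replace $ME$ by $ME-|P|^2$, as for the single equation \cite{DHR}. If $\kappa\neq1/2$, there is no such invariance. The system nevertheless has traveling waves
\begin{align}
\label{tw}
\big(e^{i\omega t}\Phi(x-ct),\,e^{2i\omega t}\Psi(x-ct)\big),\qquad(\omega,c)\in\R\times\R^5.
\end{align}
They were constructed by Fukaya, Hayashi, and Inui \cite{FHI}, who also proved global existence in the associated potential wells. In the present paper, we find the optimal threshold for each value of the momentum and show that it is determined by the traveling waves.

\subsection{Main results}

For a unit vector $e\in\R^5$, we set
\begin{align*}
L_e(w):=\|e\cdot\nabla u\|_2^2+\frac{\kappa}{2}\|e\cdot\nabla v\|_2^2,\qquad K_e(w):=E(w)-L_e(w).
\end{align*}
Thus $K_e$ is the virial functional of the four directions orthogonal to $e$, which was used in \cite{IN}. For $p\in\R$, we define
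\begin{align}
\label{Lambda}
\Lambda(p):=\inf\Big\{\sqrt{M(w)L_e(w)}:w\in\cH\setminus\{0\},\ e\cdot P(w)=p,\ K_e(w)\leq0\Big\}.
\end{align}
This function is even and does not depend on $e$. Our first result is the following dichotomy.

\begin{theorem}
\label{thm1}
Let $\kappa>0$. Assume that $w_0\in\cH\setminus\{0\}$ satisfies
\begin{align}
\label{new}
M(w_0)E(w_0)<\Lambda(|P(w_0)|)^2,
\end{align}
and let $e$ be a unit vector such that $P(w_0)=|P(w_0)|e$.
\begin{enumerate}
\item If $K_e(w_0)\geq0$, then the solution to \eqref{NLS} is global and scatters in both time directions.
\item If $K_e(w_0)<0$, then, in each time direction, the solution blows up in finite time or grows up.
\end{enumerate}
\end{theorem}

The second result estimates the threshold and shows that it is optimal. We set
\begin{align*}
\gamma:=\min\{1,2\kappa\},\qquad\Gamma:=\max\{1,2\kappa\}.
\end{align*}
Let $\cT$ be the set of $(\Phi,\Psi)\in\cH\setminus\{0\}$ such that \eqref{tw} is a solution for some $(\omega,c)$. Let $\cS_+\subset\cH$ be the set of data whose solutions scatter forward in time.

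\begin{theorem}
\label{thm2}
Let $\kappa>0$.
\begin{enumerate}
\item For every $p\geq0$,
\begin{align}
\label{bounds}
\Lambda_0^2+\gamma p^2\leq\Lambda(p)^2\leq\Lambda_0^2+\Gamma p^2.
\end{align}
If $\kappa\neq1/2$, then the first inequality is strict for $p>0$, and there exists $b_\kappa>0$ such that $\Lambda(p)\geq\sqrt\gamma\,p+b_\kappa$ for all $p\geq0$.
\item For every $\mathbf{p}\in\R^5$,
\begin{align}
\label{formula}
\Lambda(|\mathbf{p}|)=\min_{W\in\cT}\Big\{\sqrt{M(W)E(W)}+\sqrt\gamma\,|\mathbf{p}-P(W)|\Big\}.
\end{align}
If $\Gamma(\Gamma-\gamma)|\mathbf{p}|^2\leq\gamma\Lambda_0^2$, then the minimum is attained by a traveling wave with $P(W)=\mathbf{p}$.
\item For every $p\geq0$,
\begin{align}
\label{optimal}
\Lambda(p)^2=\inf\{M(w)E(w):w\in\partial\cS_+,\ |P(w)|=p\}.
\end{align}
Moreover, Theorem \ref{thm1} becomes false if $\Lambda(p)$ is replaced by a larger number at any one value of $p$.
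\end{enumerate}
\end{theorem}

In particular, we obtain a criterion which involves only the ground state.

\begin{corollary}
\label{cor}
Let $\kappa\neq1/2$. The conclusions of Theorem \ref{thm1} hold if $P(w_0)\neq0$ and
\begin{align*}
M(w_0)E(w_0)-\min\{1,2\kappa\}|P(w_0)|^2\leq M(\phi,\psi)E(\phi,\psi).
\end{align*}
\end{corollary}

\begin{remark}
When $ME<\Lambda_0^2$, the functionals $K$ and $K_e$ have the same sign (Remark \ref{rem:sign}). Hence Theorem \ref{thm1} (1) contains the scattering theorems of \cite{Ham,HIN,IN}, and it has a strictly higher threshold for every nonzero momentum. It also gives scattering in the potential wells of \cite{FHI} below the minimal action (Remark \ref{rem:FHI}). As far as we know, Theorem \ref{thm1} (2) for $\kappa\neq1/2$ and data without symmetry is new even below the ground state. We do not exclude grow-up, and we do not treat the case of equality in \eqref{new}.
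\end{remark}

\begin{remark}
The mass $m$, momentum $\mathbf{p}$, and kinetic energy $h$ of a free wave lie in the cone $\{m,h\geq0,\ mh\geq\gamma|\mathbf{p}|^2\}$. By \eqref{formula} and scaling, \eqref{new} fails exactly when $(M,P,E)(w_0)$ is the sum of $(M,P,E)(W)$ for some $W\in\cT$ and a point of this cone. Thus \eqref{new} says that the conservation laws leave no room for a traveling wave together with radiation.
\end{remark}

Both parts of Theorem \ref{thm1} are derived from the next two propositions, in which no sign condition appears.

\begin{proposition}[Existence of a critical element]
\label{prop:critical}
Suppose that a solution on $[0,\infty)$ is bounded in $\cH$, satisfies \eqref{new}, and does not scatter. Then there exist a nonzero global solution $W^c$ satisfying \eqref{new} and a Lipschitz function $x\colon[0,\infty)\to\R^5$ such that $\{W^c(t,\cdot+x(t)):t\geq0\}$ is precompact in $\cH$.
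\end{proposition}

\begin{proposition}[Rigidity]
\label{prop:rigidity}
Let $W$ be a nonzero solution on $[0,\infty)$ such that $\{W(t,\cdot+x(t)):t\geq0\}$ is precompact in $\cH$ for some Lipschitz function $x$. Then $M(W)E(W)\geq\Lambda(|P(W)|)^2$.
\end{proposition}

\subsection{Difficulty of Proof}

The overall scheme is that of Kenig and Merle \cite{KM}. For the rigidity, we use the virial identity orthogonal to the momentum. This idea is due to Pausader \cite{Pau}. It was applied to \eqref{NLS}, together with the scaling in the transverse variables, in \cite{IN}.

The main difficulty lies in the construction of the critical element. The profiles of a sequence of solutions have their own momenta, which may point in different directions. Therefore both the threshold and the functional $K_e$ change from one profile to another. Moreover, we do not know whether $\Lambda$ is convex or even monotone on $[0,\infty)$, so we cannot reduce \eqref{new} to an induction on an action $E+\omega M-c\cdot P$.

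We overcome this in two steps. First, we prove that $\Lambda$ is Lipschitz continuous with the constant $\sqrt\gamma$, which is exactly the slope of the cone of free waves. As a consequence, \eqref{new} is preserved when radiation is removed. Secondly, we work inside the set of weak limits of one bounded solution. All profiles then generate global bounded solutions, and the sign of $K_e$ does not have to be followed. The double Duhamel argument, as in Tao's work on attractors in high dimensions \cite{Tao}, gives a uniform lower bound for the masses of the nonzero limits. The critical element is then found by minimization. For the extraction of compact solutions from bounded ones in other settings, see \cite{HR,DKM}.

The construction of traveling waves by minimization under a transverse Pohozaev constraint, which we use for Theorem \ref{thm2}, goes back to Mari\c{s} \cite{Mar} for equations of Gross--Pitaevskii type.

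\section{Proof}

\subsection{Preparation of the proof}

\begin{notation}
We write $x=(x_1,y)\in\R\times\R^4$, $P=(P_1,P_\perp)$, $\cN(w):=(v\overline u,u^2)$, and
\begin{gather*}
L(w):=\|\nabla u\|_2^2+\frac\kappa2\|\nabla v\|_2^2,\qquad N(w):=\re\int\overline vu^2\,dx,\\
L_1:=L_{e_1},\qquad L_\perp:=L-L_1,\qquad K_\perp:=K_{e_1}=L_\perp+N,\qquad D:=\sqrt{ML_1}.
\end{gather*}
Then $E=L_1+K_\perp$ and $K=L_1+K_\perp+N/4$. Note that $L_1(w),L_\perp(w)>0$ for $w\neq0$. We set $\bI(w):=(M(w),P(w),E(w))$. The inner product of $L^2\times L^2$ is denoted by $\langle\cdot,\cdot\rangle$. Implicit constants may depend on $\kappa$.
\end{notation}

We use the dispersive estimate $\|U_\kappa(t)f\|_{r}\lesssim|t|^{-5(1/2-1/r)}\|f\|_{r'}$ for $2\leq r\leq\infty$. We also use the Strichartz estimates for admissible pairs, that is, $2/q+5/r=5/2$ with $q\geq2$ \cite{KT}. The following facts are known; see \cite{HOT}, \cite[Section 2.1]{HIN}, and \cite{Caz}.

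\begin{proposition}[Local theory and small data scattering]
\label{prop:local}
For every $w_0\in\cH$, there is a unique maximal solution $w\in C(I;\cH)$. It depends continuously on $w_0$, conserves $\bI$, and belongs to $L^q_{\mathrm{loc}}(I;W^{1,r})$ for all admissible $(q,r)$. Its $\cH$-norm tends to infinity at any finite endpoint of $I$. There exists $\eps_0>0$ such that $\|U_\kappa(t)w_0\|_{L^6([0,\infty);L^3)}\leq\eps_0$ implies $w_0\in\cS_+$.
\end{proposition}

Since $(12/5,3)$ is admissible, interpolation gives
\begin{align}
\label{L6L3}
\|U_\kappa(t)f\|_{L^6(\R;L^3)}\lesssim\|f\|_2^{2/5}\|U_\kappa(t)f\|_{L^\infty(\R;L^3)}^{3/5}\lesssim\|f\|_{\cH}.
\end{align}
If $w$ scatters forward, then $\|U_\kappa(t)w(T)\|_{L^6([0,\infty);L^3)}\to0$ as $T\to\infty$. By Proposition \ref{prop:local} and \eqref{L6L3}, it follows that $\cS_+$ is open.

\begin{lemma}[Scattering criterion]
\label{lem:criterion}
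A solution $w$ on $[0,\infty)$ scatters if and only if $\|w(t)\|_3\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The necessity follows from the dispersive estimate and density. Conversely, if $\|w(t)\|_3\to0$, then $\|w(t)\|_{5/2}\to0$ by the conservation of mass. On an interval $[T,T']$ we have
\begin{align*}
\|w\|_{L^2W^{1,10/3}}&\lesssim\|w(T)\|_{\cH}+\|\cN(w)\|_{L^2W^{1,10/7}},\\
\|\cN(w)\|_{L^2W^{1,10/7}}&\lesssim\|w\|_{L^\infty L^{5/2}}\|w\|_{L^2W^{1,10/3}}.
\end{align*}
We fix a large $T$ and let $T'\to\infty$. Then $\cN(w)\in L^2([T,\infty);W^{1,10/7})$, and $U_\kappa(-t)w(t)$ is Cauchy in $\cH$ by the Strichartz estimate.
\end{proof}

\begin{lemma}[Weak continuity of the flow]
\label{lem:weak}
Let $w_n$ be solutions on $[-T_n,T_n]$, where $T_n\to\infty$. Assume that $\|w_n(t)\|_\cH\leq A$ on these intervals and that $w_n(0)\wto W_0$ in $\cH$. Then the solution $W$ with $W(0)=W_0$ is global, and $w_n(t)\wto W(t)$ in $\cH$ for every $t\in\R$.
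\end{lemma}

\begin{proof}
Since $L^{3/2}\subset H^{-1}$, the derivatives $\partial_tw_n$ are bounded in $H^{-1}$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence such that $w_n(t)\wto\widetilde W(t)$ in $\cH$ for all $t$, where $\widetilde W$ is weakly continuous and $\|\widetilde W(t)\|_\cH\leq A$. By the Rellich theorem, $\cN(w_n(t))\wto\cN(\widetilde W(t))$ in $L^{3/2}$. Thus $\widetilde W$ satisfies the Duhamel formula with the data $W_0$. On a compact subinterval of the lifespan of $W$, the dispersive estimate gives
\begin{align*}
\|\widetilde W(t)-W(t)\|_3\leq C\Big|\int_0^t|t-s|^{-5/6}\|\widetilde W(s)-W(s)\|_3\,ds\Big|.
\end{align*}
Hence $W=\widetilde W$ on the lifespan. In particular $W$ is bounded, and so it is global. Since the limit is unique, the whole sequence converges.
\end{proof}

\subsection{Variational argument}

We set $P_u:=\im\int\overline u\partial_1u\,dx$ and $P_v:=\im\int\overline v\partial_1v\,dx$, so that $P_1=P_u+P_v/2$. We also set
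\begin{align*}
\widetilde P(w):=P_u+\kappa P_v,\qquad\Theta(w):=\frac{P_u^2}{\|u\|_2^2}+\frac\kappa2\frac{P_v^2}{\|v\|_2^2},
\end{align*}
where a term of $\Theta$ is omitted if the corresponding component vanishes. We use three transformations.
\begin{itemize}
\item The scaling $w\mapsto\alpha^2w(\alpha\,\cdot)$ multiplies $M$ by $\alpha^{-1}$ and $L_1,L_\perp,N$ by $\alpha$. It preserves $P$ and $D$.
\item The transverse scaling $w_\lambda(x_1,y):=\lambda^2w(x_1,\lambda y)$ preserves $M,P_1,L_1$. It multiplies $P_\perp$ by $\lambda$ and $L_\perp,N,K_\perp$ by $\lambda^2$.
\item The boost $G_\xi w:=(e^{i\xi x_1}u,e^{2i\xi x_1}v)$ preserves $M$ and $K_\perp$, and
\begin{align}
\label{boost}
P_1(G_\xi w)=P_1+\xi M,\qquad L_1(G_\xi w)\leq L_1+2\xi\widetilde P+\Gamma\xi^2M.
\end{align}
\end{itemize}
Optimizing $\|\partial_1|u|\|_2\leq\|(\partial_1-ia)u\|_2$ in $a\in\R$, and doing the same for $v$, we get
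\begin{align}
\label{diamag}
L_1(|u|,|v|)+\Theta(w)\leq L_1(w).
\end{align}
The Cauchy--Schwarz inequality gives
\begin{align}
\label{CS}
P_1^2\leq\Big(\|u\|_2^2+\frac{\|v\|_2^2}{2\kappa}\Big)\Theta\leq\frac{M\Theta}{\gamma},\qquad\widetilde P^2\leq\Gamma M\Theta.
\end{align}
In particular, using a rotation for the second inequality,
\begin{align}
\label{free}
\sqrt\gamma\,|P_1|\leq D,\qquad\gamma|P|^2\leq ML.
\end{align}

\begin{lemma}
\label{lem:bounds}
If $w\neq0$ and $K_\perp(w)\leq0$, then
\begin{align}
\label{gain}
D(w)^2\geq\Lambda_0^2+M(w)\Theta(w).
\end{align}
Moreover, \eqref{bounds} holds for all $p\in\R$.
\end{lemma}

\begin{proof}
If $f\neq0$ and $K(f)=0$, then $E(f)=L(f)/5>0$, and we can rescale $f$ so that $E(f)=M(f)$. The minimality of the ground state then gives
\begin{align}
\label{ground}
M(f)E(f)\geq\Lambda_0^2\qquad\text{if $f\neq0$ and $K(f)=0$}.
\end{align}
Now let $f:=(|u|,-|v|)$. Then $K_\perp(f)\leq K_\perp(w)\leq0$ and $N(f)<0$. As in \cite{IN}, we note that
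\begin{align}
\label{Klambda}
K(f_\lambda)=L_1(f)+\lambda^2\big(K_\perp(f)+N(f)/4\big)
\end{align}
vanishes for some $\lambda>0$. Hence $\Lambda_0^2\leq M(f)E(f_\lambda)\leq M(f)L_1(f)$, and \eqref{gain} follows from \eqref{diamag}. Together with \eqref{CS}, this gives the lower bound in \eqref{bounds}.

The ground state is real and satisfies the Pohozaev identity $K_\perp(\phi,\psi)=0$. Thus $D(\phi,\psi)=\Lambda_0$ and $P_1=\widetilde P=0$ at $(\phi,\psi)$. The upper bound follows from \eqref{boost} with $\xi=p/M(\phi,\psi)$.
\end{proof}

\begin{remark}
\label{rem:sign}
Let $w\neq0$ and $M(w)E(w)<\Lambda_0^2$. If $K(w)\geq0$ and $K_\perp(w)\leq0$, then $K(w_\lambda)=0$ for some $\lambda\geq1$ by \eqref{Klambda}. If $K(w)<0$ and $K_\perp(w)\geq0$, then $K(w_\lambda)=0$ for some $\lambda<1$. In both cases $E(w_\lambda)\leq E(w)$, which contradicts \eqref{ground}. Thus $K$ and $K_e$ have the same sign below the ground state. The first case is \cite[Proposition 3.1]{IN}.
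\end{remark}

The next lemma is the key to handling the momentum.

\begin{lemma}
\label{lem:lip}
The infimum \eqref{Lambda} with $e=e_1$ does not change if we require $w\in C_c^\infty$ and $K_\perp(w)<0$. Moreover,
\begin{align}
\label{lip}
|\Lambda(p)-\Lambda(q)|\leq\sqrt\gamma\,|p-q|\qquad(p,q\in\R).
\end{align}
\end{lemma}

\begin{proof}
Let $w\neq0$, $P_1(w)=p$, and $K_\perp(w)\leq0$. Then $K_\perp(aw)<0$ for $a>1$. Hence there are $w_n\in C_c^\infty$ with $w_n\to w$ and $K_\perp(w_n)<0$. Applying $G_{\xi_n}$ with suitable $\xi_n\to0$, we may assume $P_1(w_n)=p$. This proves the first statement.

Fix $w\in C_c^\infty$ with $P_1(w)=p$ and $K_\perp(w)<0$. Let $q\neq p$ and $\eps>0$. We take a real nonzero $g\in C_c^\infty$ and set
\begin{align*}
r:=(e^{i\xi x_1}g,0)\quad\text{if }\kappa\geq1/2,\qquad r:=(0,e^{i\xi x_1}g)\quad\text{if }\kappa<1/2.
\end{align*}
Then $N(r)=0$, and $D(r)/|P_1(r)|\to\sqrt\gamma$ as $|\xi|\to\infty$. We take $|\xi|$ large with $\xi(q-p)>0$ and multiply $r$ by a constant, so that
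\begin{align*}
P_1(r)=q-p,\qquad D(r)\leq\sqrt\gamma\,|q-p|+\eps.
\end{align*}
By the scaling, we arrange that $L_1(r)/M(r)=L_1(w)/M(w)$. By the transverse scaling, we then arrange that $K_\perp(r)<-K_\perp(w)$. Finally, we translate $r$ away from the support of $w$. Now $P_1(w+r)=q$, $K_\perp(w+r)<0$, and $D(w+r)=D(w)+D(r)$. Therefore $\Lambda(q)\leq D(w)+\sqrt\gamma\,|q-p|+\eps$, which implies \eqref{lip}.
\end{proof}

We introduce two subsets of $[0,\infty)\times\R^5\times[0,\infty)$:
\begin{align*}
\cC:=\{(m,\mathbf p,h):\sqrt{mh}\geq\sqrt\gamma\,|\mathbf p|\},\qquad
\cB:=\{(m,\mathbf p,h):\sqrt{mh}\geq\Lambda(|\mathbf p|)\}.
\end{align*}
The condition \eqref{new} is equivalent to $\bI(w_0)\notin\cB$.

\begin{corollary}
\label{cor:cone}
The set $\cC$ is a closed convex cone, $\cB\subset\cC$, and $\cB+\cC\subset\cB$.
\end{corollary}

\begin{proof}
This follows from $\sqrt{(m+m')(h+h')}\geq\sqrt{mh}+\sqrt{m'h'}$, \eqref{bounds}, and \eqref{lip}, which gives $\Lambda(|\mathbf p+\mathbf p'|)\leq\Lambda(|\mathbf p|)+\sqrt\gamma\,|\mathbf p'|$.
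\end{proof}

\begin{lemma}
\label{lem:trap}
Let $w_0\neq0$ satisfy \eqref{new} and $P(w_0)=pe_1$ with $p\geq0$. Let $w$ be the maximal solution.
\begin{enumerate}
\item If $K_\perp(w_0)\geq0$, then $w$ is global and bounded in $\cH$.
\item If $K_\perp(w_0)<0$, then $N(w(t))\leq E-\Lambda(p)^2/M<0$ on the lifespan.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K_\perp(w(t))\leq0$ at some time, then $L_1(w(t))\geq\Lambda(p)^2/M$, and hence
\begin{align*}
N(w(t))\leq K_\perp(w(t))=E-L_1(w(t))\leq E-\Lambda(p)^2/M<0.
\end{align*}
Thus $K_\perp(w(t))$ never vanishes, its sign is constant, and (2) holds.

In the case (1), we have $L_1(w(t))<E$. Suppose that $N(w(t))<0$, and set $a:=L_\perp(w(t))/|N(w(t))|>1$. Since $K_\perp(aw(t))=0$, \eqref{lip} gives
\begin{align*}
a^2\sqrt{ME}\geq D(aw(t))\geq\Lambda(a^2p)\geq\Lambda(p)-\sqrt\gamma\,(a^2-1)p.
\end{align*}
It follows that
\begin{align*}
\frac1a\leq\theta:=\bigg(\frac{\sqrt{ME}+\sqrt\gamma\,p}{\Lambda(p)+\sqrt\gamma\,p}\bigg)^{1/2}<1.
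\end{align*}
Hence $N\geq-\theta L_\perp$ at all times, and so $(1-\theta)L(w(t))\leq E$.
\end{proof}

\subsection{Concentration compactness}

Summing the Sobolev inequality over unit balls with bounded overlap, we get
\begin{align}
\label{lions}
\|f\|_3^3\lesssim\|f\|_\cH^2\sup_{z\in\R^5}\|f\|_{L^3(B(z,1))}.
\end{align}
By the Rellich theorem, a bounded sequence in $\cH$ which does not tend to zero in $L^3$ therefore has a subsequence with a nonzero weak limit after translations. We need the profile decomposition only with respect to space translations (see \cite{Ger,HK}). We recall the proof.

\begin{lemma}[Profile decomposition]
\label{lem:profile}
Let $\{f_n\}$ be bounded in $\cH$. Along a subsequence, there exist $J^*\in\{0,1,\dots,\infty\}$, profiles $W^j\in\cH\setminus\{0\}$, and points $x_n^j\in\R^5$, for integers $1\leq j\leq J^*$, such that $f_n(\cdot+x_n^j)\wto W^j$. The remainders $r_n^J:=f_n-\sum_{j=1}^JW^j(\cdot-x_n^j)$ satisfy
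\begin{gather}
\notag
\lim_{J\to J^*}\limsup_{n\to\infty}\|r_n^J\|_3=0,\\
\label{decouple}
F(f_n)=\sum_{j=1}^JF(W^j)+F(r_n^J)+o(1)\qquad(n\to\infty)
\end{gather}
for every finite $J\leq J^*$ and every $F\in\{M,P,L_1,L_\perp,N\}$.
\end{lemma}

\begin{proof}
Start with $r_n^0=f_n$. Let $\sigma_J$ be the supremum of the $\cH$-norms of all weak subsequential limits of translates of $r_n^J$. If $\sigma_J=0$, we stop. Otherwise, we pass to a subsequence such that $r_n^J(\cdot+x_n^{J+1})\wto W^{J+1}$ with $\|W^{J+1}\|_\cH\geq\sigma_J/2$. By induction, $r_n^J(\cdot+x_n^j)\wto0$ for $j\leq J$ and $|x_n^j-x_n^k|\to\infty$ for $j\neq k$. Hence $f_n(\cdot+x_n^j)\wto W^j$.

If $g_n\wto0$ in $\cH$, then $F(W+g_n)=F(W)+F(g_n)+o(1)$. This is clear for the quadratic functionals. For $N$, it follows by expansion, since $g_n\to0$ in $L^3_{\mathrm{loc}}$. We thus obtain \eqref{decouple} along a diagonal subsequence. In particular $\sum_j\|W^j\|_\cH^2<\infty$, so $\sigma_J\to0$ as $J\to J^*$. Finally, $\limsup_n\|r_n^J\|_3^3\lesssim\sigma_J\sup_n\|f_n\|_\cH^2$ by \eqref{lions} and the Rellich theorem.
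\end{proof}

In the rest of this subsection, $w$ is a solution on $[0,\infty)$ with $\|w(t)\|_\cH\leq A$. We define
\begin{align*}
\Omega:=\{W\in\cH:w(t_n,\cdot+x_n)\wto W\text{ for some }t_n\to\infty\text{ and }x_n\in\R^5\}.
\end{align*}
This set lies in the ball of radius $A$ and is invariant under translations. It is weakly closed, since the weak topology on the ball is metrizable. By Lemma \ref{lem:weak}, every $W\in\Omega$ generates a global solution, which we denote by $W(t)$, and $W(t)\in\Omega$ for all $t\in\R$. The following two lemmas adapt ideas from \cite{Tao}.

\begin{lemma}
\label{lem:norad}
If $W\in\Omega$, then $U_\kappa(-T)W(T)\wto0$ in $L^2$ as $T\to\pm\infty$.
\end{lemma}

\begin{proof}
Let $w(t_n,\cdot+x_n)\wto W$ with $t_n\to\infty$. Let $g$ be a pair of Schwartz functions, and set $g_n:=U_\kappa(-t_n)g(\cdot-x_n)$. Then $g_n\wto0$ in $L^2$ by the dispersive estimate. Since $\|\cN(w(s))\|_1\lesssim A^2$, we have
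\begin{align*}
|\langle U_\kappa(-s)\cN(w(s)),g_n\rangle|\lesssim A^2|s-t_n|^{-5/2}\|g\|_1.
\end{align*}
Let $T>0$. If $[s_1,s_2]\subset[0,\infty)$ does not meet $(t_n-T,t_n+T)$, then the Duhamel formula gives
\begin{align*}
|\langle U_\kappa(-s_2)w(s_2)-U_\kappa(-s_1)w(s_1),g_n\rangle|\lesssim A^2T^{-3/2}\|g\|_1.
\end{align*}
We first take $(s_1,s_2)=(0,t_n-T)$. Next, we take $s_1=t_n+T$ and let $s_2\to\infty$ along a fixed sequence on which $U_\kappa(-s_2)w(s_2)$ has a weak limit $f_+$. With $f_-:=w(0)$, we obtain
\begin{align*}
|\langle U_\kappa(\mp T)w(t_n\pm T,\cdot+x_n),g\rangle-\langle f_\pm,g_n\rangle|\lesssim A^2T^{-3/2}\|g\|_1.
\end{align*}
Letting $n\to\infty$ and using Lemma \ref{lem:weak}, we get $|\langle U_\kappa(\mp T)W(\pm T),g\rangle|\lesssim A^2T^{-3/2}\|g\|_1$. The result follows by density.
\end{proof}

\begin{lemma}
\label{lem:quantum}
There exists $\eta>0$ such that $M(W)\geq\eta$ and $\|W\|_3\geq\eta$ for all $W\in\Omega\setminus\{0\}$.
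\end{lemma}

\begin{proof}
Let $W\in\Omega$. For $T,T'>0$, we have
\begin{align*}
W-U_\kappa(-T)W(T)&=i\int_0^TU_\kappa(-s)\cN(W(s))\,ds,\\
W-U_\kappa(T')W(-T')&=-i\int_{-T'}^0U_\kappa(-s')\cN(W(s'))\,ds'.
\end{align*}
We take the inner product of these identities and use the dispersive estimates from $L^{6/5}$ to $L^6$ and from $L^1$ to $L^\infty$. To justify this step, apply $e^{\eps\Delta}$ first and then let $\eps\to0$; this operator maps $L^1$ into $L^2$ and is a contraction on every $L^r$. Letting $T'\to\infty$ and then $T\to\infty$, we get from Lemma \ref{lem:norad}
\begin{align}
\label{double}
M(W)\lesssim\int_0^\infty\!\!\int_{-\infty}^0\min\bigg\{\frac{\|W(s)\|_{12/5}^2\|W(s')\|_{12/5}^2}{(s-s')^{5/3}},\ \frac{M(W)^2}{(s-s')^{5/2}}\bigg\}\,ds'ds.
\end{align}
The Gagliardo--Nirenberg inequality gives $\|W(s)\|_{12/5}\lesssim M(W)^{7/24}A^{5/12}$. Hence the integrand is at most
\begin{align*}
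C(A)M(W)^{7/6}k(s-s'),\qquad k(\tau):=\min\{\tau^{-5/3},\tau^{-5/2}\}.
\end{align*}
The double integral of $k(s-s')$ equals $\int_0^\infty\tau k(\tau)\,d\tau<\infty$. Therefore $M(W)\leq C'(A)M(W)^{7/6}$, which gives the lower bound for the mass.

Suppose that $W_n\in\Omega\setminus\{0\}$ and $\|W_n\|_3\to0$. Then $W_n(\cdot+z_n)\wto0$ for every sequence $\{z_n\}$. By Lemma \ref{lem:weak}, the same holds for $W_n(s,\cdot+z_n)$ for each $s\in\R$. By \eqref{lions} and interpolation, $\|W_n(s)\|_{12/5}\to0$ for each $s$. Dominated convergence in \eqref{double} now gives $M(W_n)\to0$, which is impossible.
\end{proof}

\begin{corollary}
\label{cor:decomp}
Suppose either that $f_n\in\Omega\setminus\{0\}$, or that $f_n=w(t_n)$ with $t_n\to\infty$ and $\inf_n\|f_n\|_3>0$. Then, in Lemma \ref{lem:profile}, we have $1\leq J^*<\infty$ and $W^j\in\Omega\setminus\{0\}$. Along a subsequence,
\begin{align*}
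\lim_{n\to\infty}\bI(f_n)\in\sum_{j=1}^{J^*}\bI(W^j)+\cC.
\end{align*}
\end{corollary}

\begin{proof}
The profiles are weak limits of translates of $f_n$, so they belong to $\Omega$. By Lemma \ref{lem:quantum}, $f_n$ does not tend to zero in $L^3$, and each profile has mass at least $\eta$. Thus $1\leq J^*<\infty$. Since $N(r_n^{J^*})\to0$, every limit point of $\bI(r_n^{J^*})$ lies in $\cC$ by \eqref{free}.
\end{proof}

\subsection{Construction of a critical element}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Let $w$ be the given solution, and let $\Omega$ and $\eta$ be as above.

\emph{Step 1. A limit of almost minimal mass.} We set
\begin{align*}
\Omega':=\{W\in\Omega\setminus\{0\}:\bI(W)\notin\cB\}.
\end{align*}
By Lemma \ref{lem:criterion}, there are $t_n\to\infty$ with $\inf_n\|w(t_n)\|_3>0$. Corollary \ref{cor:decomp} gives $\bI(w)\in\sum_{j=1}^{J^*}\bI(W^j)+\cC$ with $J^*\geq1$. If every $\bI(W^j)$ were in $\cB$, then Corollary \ref{cor:cone} would give $\bI(w)\in\cB$, contrary to \eqref{new}. Thus $\Omega'\neq\emptyset$. We choose $W_*\in\Omega'$ such that
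\begin{align}
\label{almost}
M(W_*)<\inf_{\Omega'}M+\eta,
\end{align}
and we define
\begin{align*}
\cZ:=\{W\in\Omega\setminus\{0\}:\bI(W_*)-\bI(W)\in\cC\}.
\end{align*}
This set contains $W_*$ and is invariant under the flow. By Corollary \ref{cor:cone}, $\cZ\subset\Omega'$.

\emph{Step 2. Sequences in $\cZ$ have only one profile.} Let $\{f_n\}\subset\cZ$. Since $\cC$ is a closed convex cone, Corollary \ref{cor:decomp} gives
\begin{align}
\label{split}
\bI(W_*)\in\sum_{j=1}^{J^*}\bI(W^j)+\cC,\qquad W^j\in\Omega\setminus\{0\},\quad1\leq J^*<\infty.
\end{align}
Suppose that $J^*\geq2$. Then $M(W^j)\leq M(W_*)-\eta$ for all $j$. By \eqref{almost}, we get $\bI(W^j)\in\cB$ for all $j$, and hence $\bI(W_*)\in\cB$. This is a contradiction. Therefore $J^*=1$, and $W^1\in\cZ$ by \eqref{split}. Moreover, $f_n(\cdot+x_n^1)$ converges to $W^1$ weakly in $\cH$ and strongly in $L^3$.

\emph{Step 3. Minimization.} The functional $M+E$ is bounded on $\cZ$. Let $\{f_n\}\subset\cZ$ be any minimizing sequence, and apply Step 2. Since $N(f_n)\to N(W^1)$ and $W^1\in\cZ$, we have
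\begin{align*}
\lim_{n\to\infty}(M+L)(f_n)=\inf_{\cZ}(M+E)-N(W^1)\leq(M+L)(W^1).
\end{align*}
Hence $f_n(\cdot+x_n^1)\to W^1$ strongly in $\cH$. In particular, there is a minimizer $W^c\in\cZ$. It is nonzero and satisfies \eqref{new}. For any times $t_n$, the sequence $\{W^c(t_n)\}$ is again minimizing. Thus it has a subsequence which converges in $\cH$ after translations.

\emph{Step 4. Choice of $x(t)$.} Let $m:=M(W^c)$. There exist $\rho>0$ and points $z(t)$ such that $W^c(t)$ has mass at least $3m/4$ in $B(z(t),\rho)$ for every $t\geq0$. Indeed, otherwise we would find a sequence of times contradicting Step 3.

Since $W^c$ is bounded in $H^1$ and Lipschitz in $H^{-1}$, it is uniformly continuous in $L^2$. Thus there is $\tau>0$ such that $W^c(t)$ has mass greater than $m/2$ in $B(z(s),\rho)$ whenever $|t-s|\leq\tau$. Two balls which each carry more than half of the mass must intersect. Hence $|z(t)-z(s)|\leq2\rho$ for $|t-s|\leq\tau$.

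Let $x(t)$ be the piecewise linear function with $x(k\tau)=z(k\tau)$ for $k=0,1,\dots$. It is Lipschitz, and $|x(t)-z(t)|\leq4\rho$. If $W^c(t_n,\cdot+x_n)$ converges in $\cH$, then the same intersection argument shows that $x_n-z(t_n)$ is bounded. Therefore $\{W^c(t,\cdot+x(t)):t\geq0\}$ is precompact.
\end{proof}

\subsection{Extinction of the critical element}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
We write $W=(u,v)$. After a rotation, $P(W)=pe_1$ with $p\geq0$. Let $\chi\in C_c^\infty(\R^5)$ be equal to $1$ on the unit ball. For $R\geq1$, we set $a(x):=\chi(x/R)(0,y)$ and
\begin{align*}
V(t):=\int a(x-x(t))\cdot\mathbf j(t,x)\,dx,\qquad\mathbf j:=\im\Big(\overline u\nabla u+\frac12\overline v\nabla v\Big).
\end{align*}
For fixed $R$, the function $V$ is bounded and Lipschitz. The local conservation law of the momentum (see \cite[Appendix A]{IN}) gives, for almost every $t$,
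\begin{align*}
V'(t)&=\sum_{k,l}\int\partial_ka_l\,\Big\{2\re\Big(\partial_k\overline u\,\partial_lu+\frac\kappa2\partial_k\overline v\,\partial_lv\Big)-x_k'(t)\,\mathbf j_l\Big\}dx\\
&\quad-\frac12\int(\Delta\dv a)\Big(|u|^2+\frac\kappa2|v|^2\Big)dx+\frac12\int(\dv a)\re(\overline vu^2)\,dx,
\end{align*}
where the derivatives of $a$ are evaluated at $x-x(t)$. These derivatives are bounded uniformly in $R\geq1$. On the ball of radius $R$, the matrix $(\partial_ka_l)$ is the projection onto $e_1^\perp$, and $\dv a=4$. Since $P_\perp(W)=0$ and $x'$ is bounded, we obtain
\begin{align*}
|V'(t)-2K_\perp(W(t))|\leq C\int_{|x-x(t)|\geq R}\big(|\nabla W|^2+|W|^2+|W|^3\big)dx,
\end{align*}
where $C$ is independent of $R$ and $t$. By the precompactness, the right hand side tends to zero as $R\to\infty$, uniformly in $t$.

Suppose that $|K_\perp(W(t))|\geq\delta>0$ for all $t$. Then $K_\perp(W(t))$ has a constant sign, and $|V(t)-V(0)|\geq\delta t$ for large $R$. This contradicts the boundedness of $V$. Hence $K_\perp(W(t_n))\to0$ along some sequence of times. By the precompactness, there is $f\in\cH$ such that $\bI(f)=\bI(W)$ and $K_\perp(f)=0$. In particular $f\neq0$, and
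\begin{align*}
M(W)E(W)=M(f)L_1(f)\geq\Lambda(p)^2.
\end{align*}
This completes the proof.
\end{proof}

Propositions \ref{prop:critical} and \ref{prop:rigidity} together give the following.

\begin{corollary}
\label{cor:bounded}
If a solution on $[0,\infty)$ is bounded in $\cH$ and satisfies \eqref{new}, then it scatters.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm1}]
The time reversal $w(t)\mapsto\overline w(-t)$ preserves $M$, $E$, and $K_e=K_{-e}$, and it changes $P$ into $-P$. So it suffices to consider positive time, and we may assume $e=e_1$. The statement (1) follows from Lemma \ref{lem:trap} (1) and Corollary \ref{cor:bounded}. In the case (2), suppose that the solution exists and is bounded on $[0,\infty)$. Then it scatters by Corollary \ref{cor:bounded}, and $N(w(t))\to0$ by Lemma \ref{lem:criterion}. This contradicts Lemma \ref{lem:trap} (2).
\end{proof}

\subsection{Traveling waves and optimality of the threshold}

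We first remove the transverse momentum from a test function. For this purpose, we take the modulus on the Fourier side, as in the method of Fourier rearrangement \cite{LS}, but only in the variable $x_1$.

\begin{lemma}
\label{lem:sharp}
For every $w\in\cH\setminus\{0\}$, there is $w^\sharp\in\cH$ with the same $M$, $P_1$, and $L_1$ such that
\begin{align*}
P_\perp(w^\sharp)=0,\qquad K_\perp(w^\sharp)\leq K_\perp(w)-\gamma|P_\perp(w)|^2/M(w).
\end{align*}
\end{lemma}

\begin{proof}
Let $\hat u(\xi,y)$ and $\hat v(\xi,y)$ be the unitary Fourier transforms in $x_1$. We define $w^\sharp$ as the inverse transform of $(|\hat u|,-|\hat v|)$. Then $M$, $P_1$, and $L_1$ are unchanged. We have $\|\nabla_y|\hat u|\|_2\leq\|(\nabla_y-ia)u\|_2$ for all $a\in\R^4$, and similarly for $v$. As in \eqref{diamag} and \eqref{CS}, this gives $L_\perp(w^\sharp)\leq L_\perp(w)-\gamma|P_\perp(w)|^2/M(w)$. Since the transform of $w^\sharp$ is real, $P_\perp(w^\sharp)=0$. Finally, the formula
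\begin{align*}
N(w)=\frac1{\sqrt{2\pi}}\re\int_{\R^4}\iint\hat u(\xi,y)\hat u(\xi',y)\overline{\hat v(\xi+\xi',y)}\,d\xi d\xi'\,dy
\end{align*}
shows that $N(w^\sharp)\leq-|N(w)|$.
\end{proof}

\begin{proposition}
\label{prop:tw}
For every $p\in\R$, there exist $q\in\R$ and $W\in\cT$ such that
\begin{gather}
\notag
P(W)=qe_1,\qquad K_\perp(W)=0,\qquad\sqrt{M(W)E(W)}=D(W)=\Lambda(q),\\
\label{pq}
\Lambda(p)=\Lambda(q)+\sqrt\gamma\,|p-q|.
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Existence of a minimizer.} Let $\{w_n\}$ be a minimizing sequence for $\Lambda(p)$ with $e=e_1$. By the two scalings, we may assume $M(w_n)=L_\perp(w_n)=1$. Then $\{w_n\}$ is bounded in $\cH$ and $N(w_n)\leq-1$. Thus $J^*\geq1$ in Lemma \ref{lem:profile}, and
\begin{align*}
\sum_{j=1}^JK_\perp(W^j)\leq\limsup_{n\to\infty}|N(r_n^J)|\to0\qquad(J\to J^*).
\end{align*}
Hence some profile $W=W^j$ satisfies $K_\perp(W)\leq0$. Set $q:=P_1(W)$ and $r_n:=w_n(\cdot+x_n^j)-W$. Since $r_n\wto0$, the functionals $M$, $L_1$, and $P_1$ decouple. By the Cauchy--Schwarz inequality, \eqref{free}, and \eqref{lip},
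\begin{align*}
\Lambda(p)&\geq D(W)+\liminf_{n\to\infty}D(r_n)\geq D(W)+\sqrt\gamma\,|p-q|\\
&\geq\Lambda(q)+\sqrt\gamma\,|p-q|\geq\Lambda(p).
\end{align*}
Therefore \eqref{pq} holds, and $W$ is a minimizer for $\Lambda(q)$.

\emph{Step 2. The Euler--Lagrange equation.} For any $\omega,c\in\R$, the functional $L_1+\omega M-cP_1$ has no nonzero critical point in $\cH$. Indeed, the Fourier transform of each component of a critical point is annihilated by a quadratic polynomial in $\xi_1$.

If a minimizer for $\Lambda(q)$ satisfied $K_\perp<0$, it would be a local minimizer of $ML_1$ under the single constraint $P_1=q$. It would then be such a critical point, with $\omega=L_1/M$. Hence every minimizer satisfies $K_\perp=0$. Since $W^\sharp$ is also a minimizer, Lemma \ref{lem:sharp} gives $P_\perp(W)=0$.

The derivatives $K_\perp'(W)$ and $P_1'(W)$ are linearly independent. To see this, write $W=(u,v)$. In the direction $W$, the derivative of $K_\perp$ is $2L_\perp+3N=-L_\perp\neq0$. In the direction $(i\vartheta u,2i\vartheta v)$ with $\vartheta=\arctan x_1$, the derivative of $K_\perp$ vanishes, while that of $P_1$ is $\int\vartheta'(|u|^2+|v|^2)\,dx>0$.

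By the Lagrange multiplier rule with an inequality constraint, $W$ is a critical point of
\begin{align*}
L_1+\omega M-cP_1+\nu K_\perp
\end{align*}
for $\omega=L_1(W)/M(W)$, some $c\in\R$, and some $\nu\geq0$. We have seen that $\nu=0$ is impossible. For $\lambda=\sqrt\nu$, this functional is $f\mapsto(E+\omega M-cP_1)(f_\lambda)$. Thus $(\Phi,\Psi):=W_\lambda$ is a critical point of $E+\omega M-cP_1$, that is,
\begin{align*}
-\omega\Phi-ic\partial_1\Phi+\Delta\Phi=\Psi\overline\Phi,\qquad-2\omega\Psi-ic\partial_1\Psi+\kappa\Delta\Psi=\Phi^2.
\end{align*}
Hence $W_\lambda\in\cT$, and it has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) We proved \eqref{bounds} in Lemma \ref{lem:bounds}. Let $\kappa\neq1/2$ and $p>0$, and take $q$ and $W$ from Proposition \ref{prop:tw}. If $q\neq p$, then
\begin{align*}
\Lambda(p)\geq\sqrt{\Lambda_0^2+\gamma q^2}+\sqrt\gamma\,|p-q|>\sqrt{\Lambda_0^2+\gamma p^2}.
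\end{align*}
Suppose that $q=p$. Both components of $W$ are nonzero, because $N(W)<0$. Hence $\gamma p^2<M(W)\Theta(W)$ by \eqref{CS}, and the strict inequality follows from \eqref{gain}.

For the last bound, we use the zero mass estimate of \cite[Lemma 2.5]{FHI}. Let $w\neq0$, $P_1(w)=p\geq0$, and $K_\perp(w)\leq0$. We rescale $w$ so that $L_1=\gamma M$. Then
\begin{align*}
Q&:=2\sqrt\gamma\,\big(D(w)-\sqrt\gamma\,p\big)=L_1+\gamma M-2\gamma P_1\\
&=\|(\partial_1-i\gamma)u\|_2^2+\frac\kappa2\Big\|\Big(\partial_1-\frac{i\gamma}\kappa\Big)v\Big\|_2^2+\gamma(1-\gamma)\|u\|_2^2+\gamma\Big(1-\frac\gamma{2\kappa}\Big)\|v\|_2^2.
\end{align*}
In particular $Q>0$. By the transverse scaling, we may assume $L_\perp=Q$. The Sobolev inequality gives $\|u\|_{10/3}+\|v\|_{10/3}\lesssim Q^{1/2}$. If $\kappa>1/2$, then $\|v\|_2\lesssim Q^{1/2}$, and we use $|N|\leq\|u\|_{10/3}^2\|v\|_{5/2}$. If $\kappa<1/2$, then $\|u\|_2\lesssim Q^{1/2}$, and we use $|N|\leq\|u\|_{20/7}^2\|v\|_{10/3}$. In both cases, $Q=L_\perp\leq|N|\lesssim Q^{3/2}$. Thus $Q$ is bounded below by a positive constant depending only on $\kappa$.

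(2) Proposition \ref{prop:rigidity} applies to every $W\in\cT$ with $x(t)=ct$. Hence, by \eqref{lip},
\begin{align*}
\sqrt{M(W)E(W)}+\sqrt\gamma\,|\mathbf p-P(W)|\geq\Lambda(|P(W)|)+\sqrt\gamma\,|\mathbf p-P(W)|\geq\Lambda(|\mathbf p|).
\end{align*}
After a rotation, $\mathbf p=pe_1$, and equality holds for the traveling wave $W$ of Proposition \ref{prop:tw}. This proves \eqref{formula}.

Assume $\Gamma(\Gamma-\gamma)p^2\leq\gamma\Lambda_0^2$, and suppose that $d:=p-q\neq0$. By \eqref{pq} and \eqref{lip}, we have $\Lambda(q+sd)=\Lambda(q)+\sqrt\gamma\,s|d|$ for $0\leq s\leq1$. On the other hand, \eqref{boost} with $\xi=sd/M(W)$ gives
\begin{align*}
\Lambda(q+sd)^2\leq\Lambda(q)^2+2sd\,\widetilde P(W)+\Gamma s^2d^2.
\end{align*}
Letting $s\to0$ and using \eqref{CS} and \eqref{gain}, we obtain
\begin{align*}
\gamma\Lambda(q)^2\leq\widetilde P(W)^2\leq\Gamma M(W)\Theta(W)\leq\Gamma\big(\Lambda(q)^2-\Lambda_0^2\big).
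\end{align*}
Thus $\Gamma\Lambda_0^2\leq(\Gamma-\gamma)\Lambda(q)^2$, and in particular $\Gamma>\gamma$. Since $\Lambda(q)<\Lambda(p)$, \eqref{bounds} gives
\begin{align*}
\Gamma\Lambda_0^2<(\Gamma-\gamma)(\Lambda_0^2+\Gamma p^2)\leq\Gamma\Lambda_0^2.
\end{align*}
This contradiction shows that $q=p$.

(3) Let $w\in\partial\cS_+$. Since $\cS_+$ is open, $w\notin\cS_+$, and in particular $w\neq0$. Suppose that $w$ satisfies \eqref{new}. We take $w_n\in\cS_+$ with $w_n\to w$, and unit vectors $e^n$ with $P(w_n)=|P(w_n)|e^n$. We may assume $e^n\to e$, so that $P(w)=|P(w)|e$. For large $n$, $w_n$ is nonzero and satisfies \eqref{new} by the continuity of $\Lambda$. Theorem \ref{thm1} (2) then shows that $K_{e^n}(w_n)\geq0$. Hence $K_e(w)\geq0$, and $w\in\cS_+$ by Theorem \ref{thm1} (1). This is a contradiction. Therefore the infimum in \eqref{optimal} is at least $\Lambda(p)^2$.

Conversely, let $\eps>0$. By Lemmas \ref{lem:lip} and \ref{lem:sharp}, there is $f\in\cH$ such that
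\begin{align}
\label{test}
P(f)=pe_1,\qquad K_\perp(f)<0,\qquad D(f)^2<\Lambda(p)^2+\eps.
\end{align}
For every $\lambda>0$, we have $P(f_\lambda)=pe_1$, $K_\perp(f_\lambda)<0$, and
\begin{align*}
M(f_\lambda)E(f_\lambda)=D(f)^2+\lambda^2M(f)K_\perp(f)<\Lambda(p)^2+\eps.
\end{align*}
For large $\lambda$, the energy is negative, and so $f_\lambda\notin\cS_+$ by Theorem \ref{thm1} (2).

To treat small $\lambda$, we apply the Gagliardo--Nirenberg inequality $\|g\|_3^3\lesssim M(g)^{1/4}L(g)^{5/4}$ to the transverse rescaling of $g$ for which $L_\perp=L_1$. This gives
\begin{align*}
\|g\|_3^3\lesssim D(g)^{1/2}L_\perp(g)\qquad(g\in\cH).
\end{align*}
Since the free flow preserves $D$ and $L_\perp$, we get $\|U_\kappa(t)f_\lambda\|_{L^\infty(\R;L^3)}\to0$ as $\lambda\to0$. By \eqref{L6L3} and Proposition \ref{prop:local}, $f_\lambda\in\cS_+$ for small $\lambda$. The continuous curve $\lambda\mapsto f_\lambda$ therefore meets $\partial\cS_+$, and \eqref{optimal} follows. Finally, for small $\lambda$, the solution with the data $f_\lambda$ scatters although $K_\perp(f_\lambda)<0$. Thus Theorem \ref{thm1} fails if $\Lambda(p)^2$ is replaced by $\Lambda(p)^2+\eps$.
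\end{proof}

Corollary \ref{cor} follows from Theorem \ref{thm1} and the strict inequality in Theorem \ref{thm2} (1).

\begin{remark}
\label{rem:FHI}
We compare \eqref{new} with the potential wells of \cite{FHI}. Their parameters satisfy $\omega>0$ and $\omega\geq|c|^2/(4\gamma)$. In our normalization, the action is $S:=E+\omega M-c\cdot P$, and $\mu(\omega,c)$ is its infimum on the Nehari manifold. We claim that $S(w_0)<\mu(\omega,c)$ implies \eqref{new}.

Suppose that \eqref{new} fails, and choose coordinates such that $P(w_0)=pe_1$. Take $f$ as in \eqref{test}, rescaled so that $M(f)=M(w_0)$. Then $Q:=L_1(f)+\omega M(f)-c\cdot P(f)$ is positive by \eqref{bounds}, and $Q\leq S(w_0)+\eps/M(w_0)$. Choosing $\lambda$ with $L_\perp(f_\lambda)=2Q$, we obtain
\begin{align*}
\mu(\omega,c)\leq\max_{a>0}S(af_\lambda)\leq\max_{a>0}(3a^2-2a^3)Q=Q.
\end{align*}
Letting $\eps\to0$ proves the claim. If $S(w_0)<\mu(\omega,c)$ and the Nehari functional is nonnegative at $w_0$, then the solution is global and bounded by \cite[Proposition 3.2]{FHI}. It therefore scatters by Corollary \ref{cor:bounded}.
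\end{remark}

\end{document}
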